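# Anderson eigenvalues and the unordered infinite sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The set of eigenvalues of the Anderson model is shown to be distributed exactly like the set of values of an i.i.d. sequence, in every dimension and for every single-site density. The proof uses a necessary and sufficient condition for a random countable set to have this distribution. In addition, the local eigenvalue statistics at any distinct energies of the localized regime are shown to be asymptotically independent, in every dimension.

## Introduction

Take independent random variables $V_x$, $x\in\mathbb Z^d$, with a common density $\rho$, and let $H=H_V$ be the Anderson operator on $\ell^2(\mathbb Z^d)$,
$$(H\psi)(x)=\sum_{y\sim x}\psi(y)+V_x\psi(x).\tag{0.1}$$
Its eigenvalues form a countable set
$$X_V=\{E\in\mathbb R: H\psi=E\psi\text{ for some }\psi\in\ell^2,\ \psi\ne0\},\tag{0.2}$$
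dense in the localized part of the spectrum. The spectrum is not random, but $X_V$ is. What is its distribution?

Tsirelson [Ts05] gave a meaning to such questions: two random countable sets are identically distributed if they can be coupled so as to coincide. He proved that the Brownian local minimizers are distributed like an unordered infinite sample. In [Ts06] he extended this to all stationary random dense countable sets with independent fragments. That theorem does not reach $X_V$, which is not stationary, and whose points are all moved at once by each $V_x$. Nevertheless the answer is the same. Let
$$\nu(B)=\mathbb E\sum_{E\in X_V\cap B}\psi_E(0)^2,\tag{0.3}$$
where $\psi_E$ is the normalized eigenvector. This is the part of the density of states that is carried by eigenvalues.

**Theorem A.** Let $d$ and $\rho$ be arbitrary, and suppose that $\nu\ne0$. Then $V$ can be coupled with an i.i.d. sequence $U_1,U_2,\dots$ of law $\nu/\nu(\mathbb R)$ in such a way that $X_V=\{U_1,U_2,\dots\}$ almost surely.

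No localization is assumed; if $\nu=0$, there are no eigenvalues. One consequence is that a one-dimensional model with weak Gaussian disorder and a three-dimensional model with strong Gaussian disorder can be coupled so that the two operators are unitarily equivalent (see 5.3).

The Poisson behaviour known so far is a limit theorem near one energy, due to Molchanov [Mo81] and Minami [Mi96]. Klopp [Kl11] proved that the limits at two energies $E\ne E'$ are independent if $d=1$, or if $|E-E'|>2d$. The remaining case was left open there, and to my knowledge it has stayed open. The mechanism behind Theorem A settles it (see 6.2 for the precise statement).

**Theorem B.** Let $\rho$ be bounded and have a finite moment of some positive order. In every dimension, the local eigenvalue processes at finitely many distinct energies of the localized regime are asymptotically independent.

Theorem A is proved in Sections 2–5. Section 6 proves Theorem B and can be read separately.

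## 1. Definitions

All probability spaces are standard, and $\operatorname{mes}$ is Lebesgue measure.

**1.1 Definition.** A *random countable set* is the set of values of countably many real random variables, each defined on some event. Two such sets are *identically distributed* if they are equal almost surely under some joining of their probability spaces. An *unordered infinite sample* from a nonatomic probability measure $\nu$ is the set of values of an i.i.d. sequence of law $\nu$.

Being identically distributed is a transitive relation, since joinings can be composed. We use the main lemma of [Ts05, Lemma 2.1], which also appears in [Ts06, Sect. 1]. It is stated there for Lebesgue measure on $(0,1)$; the distribution function of $\nu$ transfers it to the following form.

**1.2 Lemma** (Tsirelson). Suppose that each $Y_n$ has a conditional density $f_n(\cdot,\omega)$ with respect to $\nu$, given $Y_1,\dots,Y_{n-1}$. If $\sum_nf_n(t,\omega)=\infty$ for $\nu\otimes\mathbb P$-almost all $(t,\omega)$, then $\{Y_1,Y_2,\dots\}$ is distributed like an unordered infinite sample from $\nu$.

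We turn to the operator. Write $H=A+V$, where $A$ is the adjacency operator. The potential $V$ runs over $\Omega=\mathbb R^{\mathbb Z^d}$ with the product measure $\mathbb P$, and $(\theta_xV)_y=V_{x+y}$. For $F\subset\mathbb Z^d$ we denote the restrictions of $V$ to $F$ and to its complement by $V_F$ and $V^F$.

**1.3 Theorem** (Jakšić and Last). Almost surely, every eigenvalue of $H$ is simple, and its eigenvector is nonzero at every site.

Indeed, almost surely the singular spectrum is simple [JL06] and the spectral measures of all the vectors $\delta_x$ are equivalent [JL00]. We discard a shift-invariant null set on which this fails. Eigenvectors are taken real, with $\|\psi\|=1$ and $\psi(0)>0$.

**1.4 Definition.** An *eigenpair* is a Borel map $V\mapsto(E,\psi)$, defined on a Borel set $D\subset\Omega$, such that $H_V\psi=E\psi$. A *frame* is a finite family of eigenpairs with a common domain and distinct eigenvalues.

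By the Lusin–Novikov theorem, countably many eigenpairs exhaust all eigenvalues. Thus $X_V$ is a random countable set, and countably many frames exhaust all tuples of distinct eigenvalues.

Let $\Phi,\Psi$ be Borel maps from $\Omega$ to Polish spaces, and $W$ an independent copy of $V$. Let $V^{(x)}$ be $V$ with the coordinate $V_x$ resampled. As $|x|\to\infty$,
$$(\Phi(V),\Psi(\theta_xV))\to(\Phi(V),\Psi(W))\quad\text{in law},\tag{1.5}$$
$$\Phi(V^{(x)})\to\Phi(V)\quad\text{in probability}.\tag{1.6}$$
Both follow by approximating $\Phi,\Psi$ by functions of finitely many coordinates.

## 2. A necessary and sufficient condition

For $B\subset\mathbb R^n\times\mathbb R$ and $y\in\mathbb R^n$ put $B_y=\{t:(y,t)\in B\}$.

**2.1 Theorem.** Let $\nu$ be a nonatomic probability measure on $\mathbb R$. A random countable set $X$ is distributed like an unordered infinite sample from $\nu$ if and only if the following two conditions hold.

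(a) For every $n\ge1$ and every $\nu^n$-null Borel set $Z\subset\mathbb R^n$, almost surely no $n$-tuple of distinct points of $X$ belongs to $Z$.

(b) For every $n\ge0$ and every Borel set $B\subset\mathbb R^n\times\mathbb R$, almost surely every $n$-tuple $y$ of distinct points of $X$ with $\nu(B_y)>0$ satisfies $X\cap B_y\ne\emptyset$.

In particular, the distribution of the sample depends only on the null sets of $\nu$, as already observed in [Ts05]. The proof selects points of $X$ with a prescribed law. This idea comes from [Ts06], where Kellerer's duality theorem is used; here an exhaustion argument is enough.

*Proof.* An i.i.d. sample satisfies (a) and (b) by Fubini's theorem, and both conditions pass through a joining.

Conversely, assume (a) and (b). By (b) with $n=0$, the set $X$ is infinite. Enumerate it without repetitions as $X_1,X_2,\dots$ Let $Y=(Y_1,\dots,Y_n)$ be a random tuple of distinct points of $X$, possibly defined on an extension of the probability space, and let $\mu$ be its law. We claim that, using additional randomness, one can choose a point of $X$ that has law $\nu$ and is independent of $Y$.

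Call a sequence of random variables $p_k\ge0$ *admissible* if $\sum_kp_k\le1$ and the measure
$$m(C)=\sum_k\mathbb E\big[p_k\mathbf 1_C(Y,X_k)\big]$$
satisfies $m\le\mu\otimes\nu$. Admissibility is preserved by increasing limits, and the total mass is bounded. So there is a maximal admissible sequence. For this sequence put
$$q=1-\sum_kp_k,\qquad r=1-\frac{dm}{d(\mu\otimes\nu)}.$$
Comparing first marginals gives $\mathbb E(q\mid Y)=\int r(Y,t)\,\nu(dt)$.

Let $B=\{(y,t):r(y,t)>0,\ t\ne y_1,\dots,y_n\}$. Almost surely on $\{q>0\}$ we have $\nu(B_Y)>0$, and hence $X$ meets $B_Y$ by (b). Suppose that $\mathbb P(q>0)>0$. Then for some $k$ the event $D=\{q>0,\ (Y,X_k)\in B\}$ has positive probability. By (a), the law of $(Y,X_k)$ restricted to $D$ has a density $f$ with respect to $\mu\otimes\nu$. Add to $p_k$ the variable
$$q\,\mathbf 1_D\,\frac{r(Y,X_k)}{1+f(Y,X_k)}.$$
This variable is at most $q$, and it adds to $m$ a nonzero measure of density at most $r$. This contradicts maximality.

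Therefore $q=0$ and $m=\mu\otimes\nu$. Choosing $X_k$ with conditional probability $p_k$ proves the claim.

Now construct $Y_1,Y_2,\dots$ successively. At an odd step take the first $X_k$ not chosen before. At an even step use the claim. The resulting sequence enumerates $X$ without repetitions. All the conditional densities $f_n$ exist by (a), and $f_n=1$ for even $n$. Lemma 1.2 applies. $\square$

## 3. Eigenvalues as coordinates

Let $V,V'$ agree outside a finite set $F$, and let $H_V\psi=E\psi$ and $H_{V'}\psi'=E'\psi'$. Then
$$(E'-E)\langle\psi,\psi'\rangle=\sum_{y\in F}(V'_y-V_y)\,\psi(y)\psi'(y).\tag{3.1}$$
Here and below, a prime on a function of the potential denotes its value at $V'$.

**3.2 Definition.** Eigenpairs $(E_j,\psi_j)$, $j=1,\dots,n$, with a common domain $D$ are *$K$-controlled* by a set $F$ of $n$ sites if, for all $V,V'\in D$, the matrix $\big(\psi_j(y)\psi'_j(y)\big)_{j\le n,\,y\in F}$ has an inverse of norm at most $K$.

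A single eigenpair is $k^2$-controlled by $\{0\}$ on the set $\{\psi(0)\ge1/k\}$. More generally, suppose that the functions $\psi_1^2,\dots,\psi_n^2$ are linearly independent for each $V\in D$. Then *$D$ splits into countably many Borel pieces, each controlled by some $F$ with some $K$.* Indeed, some $n\times n$ minor of $(\psi_j(y)^2)$ is nonzero, and invertibility is an open condition on the numbers $\psi_j(y),\psi'_j(y)$.

Let $\kappa_n(s)$ be the supremum of $\int_C\rho^{\otimes n}$ over the sets $C\subset\mathbb R^n$ with $\operatorname{mes}C\le s$. Clearly $\kappa_n(s)\to0$ as $s\to0$.

**3.3 Lemma.** Let the eigenpairs be $K$-controlled by $F$ on $D$, and write $\vec E=(E_1,\dots,E_n)$.

(a) $\mathbb P(D,\ \vec E\in Z)\le\kappa_n(K^n\operatorname{mes}Z)$ for every Borel set $Z\subset\mathbb R^n$.

(b) On $D$, the law of $(\vec E,V^F)$ is absolutely continuous with respect to the product of $\operatorname{mes}$ and the law of $V^F$.

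*Proof.* Fix $V^F$. By (3.1), any two potentials of $D$ with this restriction satisfy $|V'_F-V_F|\le K|\vec E'-\vec E|$. Thus $V_F$ is a $K$-Lipschitz function of $\vec E$. Hence the set of those $V_F$ for which $V\in D$ and $\vec E\in Z$ has measure at most $K^n\operatorname{mes}Z$. Here $Z$ may depend on $V^F$. Integrating over $V^F$ gives both claims. $\square$

In finite volume, a quantitative form of this lemma is the multiparameter spectral averaging of Aizenman and Warzel [AW09]. The squares $\psi_j^2$ are the gradients of the eigenvalues, and their non-collinearity is also the central issue in [Kl11].

## 4. Main lemma

**4.1 Lemma.** Almost surely, every finite family of the functions $\psi_E^2$, $E\in X_V$, is linearly independent.

The idea is as follows. At a distant site $x$, the value $\psi_E(x)$ is approximately a fractional linear function of $V_x$. Different energies give different poles, so a linear relation between the squares cannot survive a change of $V_x$. To make this precise we need Green functions at real energies, as in the work of Simon and Wolff [SW86].

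For a finite set $F$, possibly empty, let $H^F$ be the restriction of $H$ to $\ell^2(\mathbb Z^d\setminus F)$. Call a real number $E$ *$F$-regular* if the range of $H^F-E$ contains every $\delta_y$, $y\notin F$. In that case $H^F-E$ is injective, and we write $G^F(E)\delta_y$ for the preimage of $\delta_y$. We omit $F$ when it is empty. These objects are Borel in $(E,V)$, as one sees by passing to the limit from $E+i\eta$.

Two facts about Schur complements will be used. First, let $E$ be $F$-regular, and consider the $F\times F$ matrix
$$T=\operatorname{diag}(V_F)+A_{F,F}-E-A_{F,F^c}\,G^F(E)\,A_{F^c,F}.\tag{4.2}$$
It is invertible for Lebesgue almost all $V_F$. When it is invertible, $E$ is regular, and $T^{-1}$ is the $F\times F$ block of $G(E)$.

Second, if $E$ is regular and is not an eigenvalue of $H^F$, then $E$ is $F$-regular. Indeed, the $F\times F$ block of $G(E)$ is invertible; otherwise some nonzero vector $G(E)a$, with $a$ supported in $F$, would vanish on $F$ and be an eigenvector of $H^F$. So for $y\notin F$ we can choose $a$, supported in $F$, such that $G(E)(\delta_y-a)$ vanishes on $F$. This vector is $G^F(E)\delta_y$.

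Let $S$ be the nonrandom set of energies that are almost surely $F$-regular for every finite $F$. For regular $E$ put
$$g(E,V)=\langle\delta_0,G(E)\delta_0\rangle,\qquad h(E,V)=\|G(E)\delta_0\|,$$
and put $g=h=0$ otherwise.

**4.3 Lemma.** For all $E\ne E'$ in $S$, almost surely $g(E,V)$ and $g(E',V)$ are nonzero and different.

*Proof.* Let $N$ be the set of neighbours of $0$, and $F=N\cup\{0\}$. The site $0$ has no neighbours outside $F$. So (4.2) gives, almost surely,
$$\frac1{g(E,V)}=V_0-E-\big\langle\mathbf 1,(\operatorname{diag}(V_N)-M(E))^{-1}\mathbf 1\big\rangle,$$
where the matrix $M(E)$ depends only on $V^F$. Fix $V^F$. Then $1/g(E,V)-1/g(E',V)$ is a rational function of $V_N$. It tends to $E'-E$ as $\min_{y\in N}V_y\to\infty$. Hence it is nonzero almost everywhere. $\square$

**4.4 Lemma.** Let $(E,\psi)$ be an eigenpair on $D$, and let $\tilde V$ be $V$ with the coordinate $V_0$ resampled. Then, on $D$, the law of $(E(V),\tilde V)$ is absolutely continuous with respect to $\operatorname{mes}|_S\otimes\mathbb P$.

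*Proof.* Absolute continuity with respect to $\operatorname{mes}\otimes\mathbb P$ follows from 3.3(b) with $F=\{0\}$. It remains to show that $E(V)\in S$ almost surely.

Let $Q$ be the set of pairs $(E,V^{\{0\}})$ for which the equation $(H^{\{0\}}-E)w=A\delta_0$ has a solution $w\in\ell^2$ that vanishes nowhere. This set is analytic, and hence measurable. It contains $(E(V),V^{\{0\}})$, as the solution $w=-\psi/\psi(0)$ shows.

Fix $y\ne0$. By Fubini's theorem, for almost every point of $Q$ there is another point of $Q$ that differs from it only in the coordinate $V_y$. The two solutions satisfy
$$(H^{\{0\}}-E)(w-w')=(V'_y-V_y)\,w'(y)\,\delta_y.$$
So $E$ is $\{0\}$-regular at almost every point of $Q$.

It now suffices to check that almost every $E$ which is $\{0\}$-regular with positive probability belongs to $S$. By the first fact above, such an $E$ is regular with positive probability. Regularity is shift-invariant, so this probability equals $1$. The operators $H^F$ have only countably many eigenvalues, so almost every $E$ is almost surely not one of them. The second fact completes the proof. $\square$

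*Proof of Lemma 4.1.* Assume the contrary. Passing to a minimal dependent subfamily, we find a frame on a set $D$ of positive probability, and Borel coefficients $c_j\ne0$, such that
$$\sum_{j=1}^nc_j\psi_j(y)^2=0\quad\text{for all }y\in\mathbb Z^d.\tag{4.5}$$

Let $\tilde V$ be as in 4.4, and let $t$ be one more independent variable with density $\rho$. For $x\ne0$, let $V'$ be $V$ with $V_x$ replaced by $t$, and put $\Delta=t-V_x$. We work on the event $\{V\in D\}$ and let $|x|\to\infty$. Limits are in probability unless stated otherwise.

By (1.6), the probability that $V\in D$ and $V'\notin D$ tends to $0$. Also $c'_j\to c_j$, and $\psi'_j\to\psi_j$ in $\ell^2$. Clearly $\psi_j(x)\to0$.

By 4.4, $E_j=E_j(V)$ is almost surely regular for $\tilde V$. Put
$$u_j=G_{\tilde V}(E_j)\delta_x,\qquad\gamma_j=u_j(x).$$
Then $\gamma_j=g(E_j,\theta_x\tilde V)$ and $\|u_j\|=h(E_j,\theta_x\tilde V)$. We claim that, with $W$ an independent copy of $V$,
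$$(\gamma_j,\|u_j\|)_{j\le n}\to\big(g(E_j,W),h(E_j,W)\big)_{j\le n}\quad\text{in law}.\tag{4.6}$$

If $g$ and $h$ were continuous, this would follow from (1.5). By Lusin's theorem, they agree with continuous functions outside a set of arbitrarily small $\operatorname{mes}\otimes\mathbb P$-measure. For each $j$, the laws of $(E_j,\theta_x\tilde V)$ are absolutely continuous with respect to this measure uniformly in $x$, by 4.4 and the shift invariance of $\mathbb P$. The law of $(E_j,W)$ is absolutely continuous too. This proves (4.6). Only the marginal law of each $E_j$ was used.

Let $O\subset\mathbb R^n$ be the open set of vectors with distinct nonzero coordinates. By (4.6) and 4.3, the norms $\|u_j\|$ are tight, and $\gamma=(\gamma_j)$ converges in law to a random point of $O$.

Next we compute $\psi'_j(x)$. Since $V$ and $\tilde V$ differ only at $0$,
$$(H_V-E_j)u_j=\delta_x+\lambda_j\delta_0$$
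for some number $\lambda_j$. Taking the inner product with $\psi_j$ gives $\lambda_j=-\psi_j(x)/\psi_j(0)$. Taking it with $\psi'_j$ gives
$$(E'_j-E_j)\langle u_j,\psi'_j\rangle-\Delta\gamma_j\psi'_j(x)=\psi'_j(x)+\lambda_j\psi'_j(0).$$
By (3.1), $E'_j-E_j=\Delta\psi_j(x)\psi'_j(x)/\langle\psi_j,\psi'_j\rangle$. Therefore
$$q_j\,\psi'_j(x)=s_j\,\psi_j(x),\tag{4.7}$$
where
$$s_j=\frac{\psi'_j(0)}{\psi_j(0)},\qquad q_j=1+\Delta\gamma_j-\Delta\psi_j(x)\frac{\langle u_j,\psi'_j\rangle}{\langle\psi_j,\psi'_j\rangle}.$$
Here $s_j\to1$ and $q_j-(1+\Delta\gamma_j)\to0$.

Put $b_j=c_j\psi_j(x)^2\big/\sum_k|c_k|\psi_k(x)^2$, so that $\sum_j|b_j|=1$. Write (4.5) for $V'$ at the site $x$, multiply it by $\prod_kq_k^2$, and use (4.7). We get
$$\sum_jb_j\,\frac{c'_j}{c_j}\,s_j^2\prod_{k\ne j}q_k^2=0.$$
All the factors are tight. Consequently
$$R(\Delta):=\sum_jb_j\prod_{k\ne j}(1+\Delta\gamma_k)^2\to0.\tag{4.8}$$

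On the other hand, $R$ is a nonzero polynomial whenever $\gamma\in O$. Indeed, if $b_j\ne0$, then
$$R(-1/\gamma_j)=b_j\prod_{k\ne j}(1-\gamma_k/\gamma_j)^2\ne0.$$
The variable $t$ has a density and is independent of $(b,\gamma,V_x)$. By compactness, the conditional probability of $|R(t-V_x)|\le\varepsilon$ tends to $0$ with $\varepsilon$, uniformly when $(b,\gamma,V_x)$ ranges over a compact subset of $\{\sum|b_j|=1\}\times O\times\mathbb R$. Hence
$$\lim_{\varepsilon\to0}\ \limsup_{|x|\to\infty}\ \mathbb P\big(D,\ |R(\Delta)|\le\varepsilon\big)=0.$$
Since $\mathbb P(D)>0$, this contradicts (4.8). $\square$

## 5. Main theorem

**5.1 Theorem.** If $\nu\ne0$, then $X_V$ is distributed like an unordered infinite sample from $\nu/\nu(\mathbb R)$.

*Proof.* We check the conditions of Theorem 2.1. By 1.3, $\nu(B)=0$ if and only if $X_V\cap B=\emptyset$ almost surely. By 4.1 and the remark after 3.2, it is enough to consider frames that are controlled by some $F$.

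*Condition (a).* By 3.3(a), $\vec E$ almost surely avoids any given Lebesgue null set. In particular, $\nu$ has a density. Let $\Sigma$ be the set where this density is positive, so that $X_V\subset\Sigma$ almost surely. If $Z$ is $\nu^n$-null, then $Z\cap\Sigma^n$ is Lebesgue null. This gives (a).

*Condition (b).* Fix a Borel set $B\subset\mathbb R^n\times\mathbb R$. Consider a frame that is $K$-controlled by $F$ on a set $D$ on which $X_V\cap B_{\vec E}=\emptyset$. We must show that $\nu(B_{\vec E})=0$ almost surely on $D$. For $n=0$ the frame and $F$ are empty.

Let $(e,\varphi)$ be an eigenpair on a set $D^*$ on which $\varphi(0)\ge1/k$. Let $\mu$ be the law of $\vec E$ on $D$, and $\nu^*$ the law of $e$ on $D^*$. If $\theta_xV\in D^*$, then
$$e_x=e(\theta_xV),\qquad\varphi_x(y)=\varphi(\theta_xV)(y-x)$$
are an eigenvalue and an eigenvector of $H_V$. (The sign of $\varphi_x$ plays no role in (3.1) or 3.3.) For $\eta>0$ and $x\notin F$ put
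$$D_x=\big\{V\in D\cap\theta_x^{-1}D^*:\ |\psi_j(x)|\le\eta\text{ for all }j,\ \ |\varphi_x(y)|\le\eta\text{ for all }y\in F\big\}.$$

Consider the $n+1$ eigenpairs on $D_x$ and the sites $F\cup\{x\}$. The matrix of 3.2 has two diagonal blocks, whose inverses have norms at most $K$ and $k^2$. Its other entries are at most $\eta^2$ in absolute value. We fix $\eta$ so small that these eigenpairs are $K_1$-controlled, with $K_1=2\max(K,k^2)$, for all $x\notin F$.

Let $m_x$ be the law of $(\vec E,e_x)$ on $D_x$. These measures have three properties.

- $m_x(B)=0$, because $e_x\in X_V$.
- $m_x(Z)\le\kappa_{n+1}(K_1^{n+1}\operatorname{mes}Z)$ for all Borel sets $Z$, by 3.3(a).
- $m_x\to\mu\otimes\nu^*$ weakly as $|x|\to\infty$. This follows from (1.5), since the two restrictions involving $\eta$ remove an event whose probability tends to $0$.

Take a compact set $C\subset B$ and an open set $U\supset C$. Then
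$$(\mu\otimes\nu^*)(C)\le\liminf m_x(U)=\liminf m_x(U\setminus C)\le\kappa_{n+1}\big(K_1^{n+1}\operatorname{mes}(U\setminus C)\big).$$
The right-hand side can be made arbitrarily small. Hence $(\mu\otimes\nu^*)(B)=0$, that is, $\nu^*(B_{\vec E})=0$ almost surely on $D$.

Countably many such eigenpairs $(e,\varphi)$ exhaust all eigenvalues, and $\nu$ is dominated by the sum of the corresponding measures $\nu^*$. So $\nu(B_{\vec E})=0$ almost surely on $D$. $\square$

**5.2 Corollary.** Almost surely, the eigenvalues of $H$ are algebraically independent over $\mathbb Q$. If $\nu\ne0$, every permutation-invariant Borel property of the sequence of all eigenvalues, listed without repetitions, has probability $0$ or $1$. This probability depends only on the null sets of $\nu$.

*Proof.* The zero set of a nonzero polynomial is Lebesgue null, which gives the first claim. The rest follows from 5.1, 2.1 and the Hewitt–Savage law. $\square$

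**5.3 Corollary.** Consider Anderson models whose density $\rho$ is positive almost everywhere and whose spectrum is almost surely pure point.

(a) Any two of them, in any dimensions, can be coupled so that the operators are almost surely unitarily equivalent.

(b) Each of them can be coupled with an i.i.d. standard Gaussian sequence so that $H$ is almost surely unitarily equivalent to the diagonal operator with these entries.

(c) Each of them can be coupled with a Brownian motion so that $X_V\cap(0,1)$ is almost surely the set of its local minimizers on $(0,1)$.

*Proof.* Here $\nu$ is the expectation of the whole spectral measure of $\delta_0$. The integral of that spectral measure with respect to $dV_0$ is Lebesgue measure [SW86]. Since $\rho>0$, the measure $\nu$ is equivalent to Lebesgue measure. By 5.1 and 2.1, $X_V$ is distributed like an unordered Gaussian sample.

An operator with simple pure point spectrum is determined, up to unitary equivalence, by its set of eigenvalues. This gives (a) and (b). For (c), use [Ts05, Th. 4.7], which says that the Brownian local minimizers on $(0,1)$ are distributed like an unordered uniform sample. $\square$

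For Gaussian potentials the hypothesis holds at every nonzero variance if $d=1$, and at large variance in every dimension; see [AW15].

## 6. The local picture

In this section $\rho$ is bounded, and $\mathbb E|V_0|^a<\infty$ for some $a>0$. For a finite set $\Lambda\subset\mathbb Z^d$, let $H_\Lambda$ be the restriction of $H$ to $\Lambda$, and $G_\Lambda(z)=(H_\Lambda-z)^{-1}$. We use three standard estimates, valid for all finite $\Lambda$, all intervals $I$ and $\operatorname{Im}z>0$ (see [AM93], [AW15]):

- $\mathbb E\operatorname{Im}G_\Lambda(z;x,x)\le\pi\|\rho\|_\infty$;
- the expected number of eigenvalues of $H_\Lambda$ in $I$ is at most $\|\rho\|_\infty|\Lambda||I|$ (Wegner's estimate);
- $\mathbb E|G_\Lambda(z;x,y)|^{1/2}$ is bounded by a constant depending only on $\rho$.

An energy $E$ belongs to the *localized regime* if there are $s\in(0,1)$ and $C,m,r>0$ such that
$$\mathbb E|G_\Lambda(z;x,y)|^s\le Ce^{-m|x-y|}\tag{6.1}$$
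for all boxes $\Lambda$, all $x,y\in\Lambda$, and all $z$ with $\operatorname{Im}z>0$ and $|z-E|<r$.

Let $\xi_L^E$ be the point process formed by the numbers $L^d(\lambda-E)$, where $\lambda$ runs over the eigenvalues of $H$ restricted to $\{1,\dots,L\}^d$. Minami's theorem [Mi96] says the following. If (6.1) holds and the integrated density of states has a derivative $n(E)>0$ at $E$, then $\xi_L^E$ converges in law to the Poisson process of intensity $n(E)$.

**6.2 Theorem.** Let $E_1,\dots,E_k$ be distinct energies of the localized regime, and let $f_1,\dots,f_k\ge0$ be continuous functions with compact support. Then, as $L\to\infty$,
$$\mathbb E\prod_ie^{-\xi_L^{E_i}(f_i)}-\prod_i\mathbb E\,e^{-\xi_L^{E_i}(f_i)}\to0.$$
In particular, if all $n(E_i)$ exist and are positive, the processes $\xi_L^{E_i}$ converge jointly to independent Poisson processes.

The proof is given after the following estimate, which needs no localization.

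**6.3 Proposition.** For $E\ne E'$ there are $C,c>0$ such that, for all finite $\Lambda$ and all $\varepsilon>0$,
$$\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}H_\Lambda)\le\varepsilon,\ \operatorname{dist}(E',\operatorname{spec}H_\Lambda)\le\varepsilon\big)\le C|\Lambda|^2(|\Lambda|\varepsilon)^{1+c}.$$

Klopp's estimates have essentially the exponent $2$ in place of $1+c$, in the cases that he treats. I do not obtain that exponent, but any exponent greater than $1$ is enough for 6.2.

Put $z=E+i\varepsilon$ and $z'=E'+i\varepsilon$, with $\varepsilon\le1$. From now on a prime indicates the value at $z'$. Call a random variable $\zeta$ *moderate* if $\mathbb P(|\zeta|>t)\le Ct^{-c}$ for all $t\ge1$, with constants $C,c>0$ depending only on $d,\rho,E,E'$. Sums and products of a bounded number of moderate variables are moderate. The potentials and the entries of the Green functions are moderate.

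We also need the following observation. Let $P$ be a quadratic polynomial in $V_y$ whose coefficients are independent of $V_y$, with leading coefficient $p\ne0$. Then
$$p/P(V_y)\ \text{ is moderate}.\tag{6.4}$$
Indeed, $|p/P(V_y)|>t$ forces $V_y$ to lie within $t^{-1/2}$ of one of the two roots.

For $x\in\Lambda$ we have $1/G_\Lambda(z;x,x)=V_x-\Gamma_{\Lambda,x}$, where
$$\Gamma_{\Lambda,x}=z+\sum_{u,w\in N}G_{\Lambda\setminus\{x\}}(z;u,w)$$
and $N$ is the set of neighbours of $x$ in $\Lambda$. This variable is moderate, does not depend on $V_x$, and has positive imaginary part. The next lemma is the quantitative form of 4.3.

**6.5 Lemma.** The variable $1/(\Gamma_{\Lambda,x}-\Gamma'_{\Lambda,x})$ is moderate.

*Proof.* The case $N=\emptyset$ is trivial. Otherwise, the $N\times N$ block of $G_{\Lambda\setminus\{x\}}(z)$ equals $(\operatorname{diag}(V_N)-M)^{-1}$, where the matrix $M$ has moderate entries and does not depend on $V_N$. So $\Gamma_{\Lambda,x}=z+J/P$, where $P=\det(\operatorname{diag}(V_N)-M)$ and $J$ is the sum of all cofactors.

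Both $P$ and $J$ have degree at most $1$ in each $V_y$, $y\in N$. The monomial $\prod_yV_y$ has coefficient $1$ in $P$ and coefficient $0$ in $J$. Therefore
$$R=PP'\,(\Gamma_{\Lambda,x}-\Gamma'_{\Lambda,x})=(E-E')PP'+JP'-J'P$$
has degree at most $2$ in each $V_y$, and the coefficient of $\prod_yV_y^2$ in $R$ is $E-E'$.

Pass from $R$ to its leading coefficient in one variable, then to the leading coefficient of that in the next variable, and so on. After $|N|\le2d$ steps we reach $E-E'$. Applying (6.4) at each step shows that $(E-E')/R$ is moderate. So is $PP'/R$. $\square$

*Proof of Proposition 6.3.* Put $\delta=2|\Lambda|\varepsilon$. We may assume that $\delta\le1$. If $H_\Lambda$ has an eigenvalue within $\varepsilon$ of $E$, then $\operatorname{Im}\operatorname{tr}G_\Lambda(z)\ge1/(2\varepsilon)$, and so $|G_\Lambda(z;x,x)|\ge1/\delta$ for some $x$. The same holds for $E'$ and some $y$. Thus it suffices to prove that, for all $x,y\in\Lambda$, the variables
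$$\alpha=1/G_\Lambda(z;x,x),\qquad\beta=1/G_\Lambda(z';y,y)$$
satisfy $\mathbb P(|\alpha|\le\delta,\ |\beta|\le\delta)\le C\delta^{1+c}$.

Given all potentials other than $V_x$, the event $|\alpha|\le\delta$ has probability at most $2\|\rho\|_\infty\delta$. So it is enough to show that the two inequalities together imply an event that does not involve $V_x$ and has probability at most $C\delta^c$.

If $x=y$, they imply $|\Gamma_{\Lambda,x}-\Gamma'_{\Lambda,x}|\le2\delta$, and Lemma 6.5 applies.

Let $x\ne y$. The block of $G_\Lambda(z)$ on $\{x,y\}$ is the inverse of
$$\begin{pmatrix}V_x-a&-k\\-k&V_y-b\end{pmatrix},$$
where $a=\Gamma_{\Lambda\setminus\{y\},x}$ and $b=\Gamma_{\Lambda\setminus\{x\},y}$. The variables $a,b,k$ are moderate and depend on neither $V_x$ nor $V_y$. Put $w=V_y-b$ and $w'=V_y-b'$. Then
$$\alpha=V_x-a-\frac{k^2}w,\qquad\beta=w'-\frac{k'^2}{V_x-a'}.$$
Eliminating $V_x$ gives $(w'-\beta)\big((a-a')w+k^2+\alpha w\big)=k'^2w$. In other words,
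$$Q:=(a-a')ww'+k^2w'-k'^2w=\beta\big((a-a')w+k^2+\alpha w\big)-\alpha ww'.$$
Hence $|\alpha|,|\beta|\le\delta$ implies $|Q|\le\delta K$, where
$$K=|a-a'||w|+|k|^2+|w|+|ww'|.$$

Neither $Q$ nor $K$ involves $V_x$, and $K$ is moderate. Moreover, $Q$ is quadratic in $V_y$ with leading coefficient $a-a'$. By (6.4) and Lemma 6.5, $K/Q$ is moderate. Therefore $\mathbb P(|Q|\le\delta K)\le C\delta^c$. $\square$

*Proof of Theorem 6.2.* The reduction to small boxes follows Minami. Split $\Lambda=\{1,\dots,L\}^d$ into boxes $\Lambda_p$ with sides between $\ell$ and $2\ell$, where $\ell=\lceil\log^3L\rceil$. Let $\xi_{L,p}^E$ be the process formed by the numbers $L^d(\lambda-E)$, where $\lambda$ runs over the eigenvalues of $H_{\Lambda_p}$. We claim that, for $E$ in the localized regime and $f\in L^1(\mathbb R)$,
$$\mathbb E\Big|\xi_L^E(f)-\sum_p\xi^E_{L,p}(f)\Big|\to0.\tag{6.6}$$

By Wegner's estimate, the left-hand side is at most $2\|\rho\|_\infty\|f\|_1$. So it suffices to treat the functions $f(t)=\operatorname{Im}(t-\zeta)^{-1}$ with $\operatorname{Im}\zeta>0$, whose span is dense in $L^1$. For such $f$, the difference in (6.6) is the average over $x\in\Lambda$ of
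$$\operatorname{Im}G_\Lambda(z;x,x)-\operatorname{Im}G_{\Lambda_p}(z;x,x),$$
where now $z=E+\zeta L^{-d}$ and $\Lambda_p$ is the box containing $x$.

The sites within distance $\log^2L$ of the boundary of their box form a vanishing proportion, and each of their terms has bounded expected absolute value. For every other site we use the resolvent identity, the bound $|G|\le1/\operatorname{Im}z$, and (6.1). They bound the expected absolute value by $C\ell^d(\operatorname{Im}z)^{-2}e^{-m\log^2L}$, which tends to $0$. This proves (6.6).

Put $a_{p,i}=1-\exp(-\xi_{L,p}^{E_i}(f_i))\in[0,1]$. Different boxes are independent. By (6.6), it is therefore enough to show that
$$\sum_p\Big|\mathbb E\prod_i(1-a_{p,i})-\prod_i(1-\mathbb Ea_{p,i})\Big|\to0.$$
By the Bonferroni inequalities, the $p$-th term is at most
$$\sum_{i<j}\big(\mathbb E[a_{p,i}a_{p,j}]+\mathbb Ea_{p,i}\,\mathbb Ea_{p,j}\big).$$
Apply Proposition 6.3 with $\varepsilon$ of order $L^{-d}$, together with Wegner's estimate. They bound this sum by
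$$C\ell^{2d}(\ell^dL^{-d})^{1+c}+C(\ell^dL^{-d})^2=o(L^{-d}).$$
There are at most $L^d$ boxes, so the proof is complete. $\square$

The joining of Theorem 5.1 pays no attention to where the eigenvectors are located, and I do not know whether it can be made to respect translations.

**6.7 Question.** Suppose that the spectrum is almost surely pure point. Is there a shift-invariant joining of $V$ with an i.i.d. field $(U_x)_{x\in\mathbb Z^d}$ of law $\nu$ such that $X_V=\{U_x:x\in\mathbb Z^d\}$?
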